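\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{repeatA}{Theorem \ref{thm:planar}}
\newtheorem*{repeatB}{Theorem \ref{thm:surface}}
\newtheorem*{repeatC}{Theorem \ref{thm:expansive}}

\begin{document}
\title{Expansiveness and Indecomposability in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato asked whether a continuum which admits an expansive, or a continuum-wise expansive, homeomorphism must contain an indecomposable continuum. Positive answers were obtained by Kato for graph-like continua and by Mouron for expansive homeomorphisms of finitely cyclic continua. We show that the answer is positive for every plane continuum and, more generally, for every continuum which is a countable union of planar compacta. For a plane continuum, or any proper subcontinuum of a closed surface, the indecomposable continuum can be chosen to be chaotic in the sense of Kato. For expansive homeomorphisms, planarity can be replaced by the absence of uncountably many pairwise disjoint $\infty$-ods. The main tool is a grid of crossing continua, which needs no chain covers. The question for arbitrary one-dimensional continua remains open.
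\end{abstract}

\maketitle

\section{Introduction}
The classical one-dimensional continua which carry expansive homeomorphisms, such as the dyadic solenoid and the Plykin attractor, are indecomposable. It has long been asked whether this is forced by the dynamics. In \cite[Problem 1.1]{katorims} Kato poses the problem as follows. Suppose that a one-dimensional continuum $X$ admits an expansive, or a continuum-wise expansive, homeomorphism. Must $X$ contain an indecomposable continuum? He also asks what dynamics such a continuum carries, and whether the chaotic continua of the homeomorphism are indecomposable. (Definitions are given in Section~2.) Only dimension one matters for the first question, since Mazurkiewicz \cite{maz} showed that every continuum of higher dimension contains an indecomposable continuum.

Kato proved that there are no expansive homeomorphisms on Suslinian continua \cite{katosus} or on locally connected plane continua \cite{katopeano}. He answered the first question for expansive homeomorphisms of tree-like continua \cite{kato91}. Later he found indecomposable chaotic continua for continuum-wise expansive homeomorphisms of $G$-like continua, where $G$ is a finite graph \cite{kato96}. Mouron \cite{mouron} answered the first question for expansive homeomorphisms of $k$-cyclic continua, that is, of inverse limits of graphs with a bounded number of cycles. See \cite{katorims, katoIE} for further partial results. A bound on the number of cycles is a serious restriction: in the plane it allows only finitely many complementary domains. To our knowledge the problem has remained open for plane continua.

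A parallel theory exists for entropy. Darji and Kato \cite{dk} proved that a $G$-like continuum with a homeomorphism of positive entropy contains an indecomposable continuum. Their idea is that entropy provides \emph{independent} families of sets, that independence together with the linear order of a chain forces \emph{zigzags}, and that nested zigzags converge to an indecomposable continuum. Independence has since been used by Lipham \cite{lipham} to show that positive entropy is impossible for homeomorphisms of Suslinian continua. Continuum-wise expansive homeomorphisms of nondegenerate continua have positive entropy \cite{kato93}. However, entropy alone cannot decide Kato's problem in the plane, because the Cantor fan is planar, contains no indecomposable continuum, and has homeomorphisms of positive entropy.

We settle the first question for all plane continua. Call a space \emph{$\sigma$-planar} if it is a countable union of compact sets, each of which embeds in the plane. This class contains all locally planar continua and all subcontinua of two-dimensional polyhedra.

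\begin{repeatA}
Let $X$ be a nondegenerate $\sigma$-planar continuum which admits a continuum-wise expansive homeomorphism. Then $X$ contains an indecomposable continuum.
\end{repeatA}

Inside a surface we can also describe the dynamics on the indecomposable continuum. The homeomorphism is not assumed to extend to the surface.

\begin{repeatB}
Let $X$ be a nondegenerate proper subcontinuum of a closed connected surface, for instance a plane continuum. Then every continuum-wise expansive homeomorphism of $X$ has an indecomposable chaotic continuum. Its composants are its unstable leaves or its stable leaves.
\end{repeatB}

The word ``proper'' cannot be dropped, as the only chaotic continuum of an Anosov automorphism of the $2$-torus is the torus itself. For expansive homeomorphisms much less than planarity is needed.

\begin{repeatC}
Let $X$ be a nondegenerate continuum which admits an expansive homeomorphism. Suppose that $X$ is a countable union of closed sets, none of which contains uncountably many pairwise disjoint $\infty$-ods. Then $X$ contains an indecomposable continuum. If $\dim X=1$, it can be chosen to be chaotic.
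\end{repeatC}

The proof of Theorem~\ref{thm:planar} uses a \emph{grid}: two uncountable families of disjoint continua which cross a square in the two directions. A member of one family and a member of the other can be prescribed independently, and they always meet. The square orders each family linearly. Section~3 shows that a grid supports nested zigzags, and gives a criterion for the existence of a grid.

We then pass to a minimal closed invariant set of positive dimension. If this set lacks stable continua or lacks unstable continua, a short argument in Section~4 gives an indecomposable chaotic continuum. Otherwise continua of both kinds pass through each of its points. This is the essential case, and it is treated in Sections~5 and~6. We do not solve the problem for arbitrary one-dimensional continua. Section~7 describes what is left.

\section{Definitions and Notation}
By a \emph{continuum} we mean a nonempty compact connected metric space. It is \emph{nondegenerate} unless it is a single point. A nondegenerate continuum is \emph{indecomposable} if no two proper subcontinua cover it. The \emph{composant} of a point is the union of the proper subcontinua containing that point. An \emph{$\infty$-od} is a continuum $T$ with a subcontinuum $C$ such that $T\setminus C$ has infinitely many components. The subcontinua of a compact metric space form a compact space in the Hausdorff metric, and limits of continua are taken in this space.

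The following facts are classical. See \cite{nadler, kur} for (1)--(4) and \cite{hur} for (5).

\begin{fact}\label{contfacts}
Let $A$ be a nondegenerate continuum.
\begin{enumerate}
\item For each $x\in A$ there is a continuous increasing path of subcontinua from $\{x\}$ to $A$. In particular, $x$ lies in subcontinua of every diameter between $0$ and $\diam A$.
\item $A$ has no partition into countably many, and at least two, nonempty closed sets.
\item If $A$ meets two disjoint closed sets $F_1,F_2$, then it has a subcontinuum $L$ which is minimal among those meeting both. The set $L\setminus(F_1\cup F_2)$ is connected and dense in $L$.
\item Every composant of $A$ is dense in $A$.
\item If $B$ is a nondegenerate continuum, then $\dim(A\times B)\ge 2$.
\end{enumerate}
\end{fact}

A \emph{square} is a topological closed disk $Q$ together with a homeomorphism onto $[0,1]^2$. Thus $Q$ has a left side, a right side, a bottom and a top. We need three facts from plane topology \cite{kur} and the theorem of Mazurkiewicz.

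\begin{fact}\label{planefacts} Let $Q$ be a square.
\begin{enumerate}
\item Every continuum in $Q$ which joins the left and right sides meets every continuum in $Q$ which joins the bottom and the top.
\item If a closed subset of $Q$ separates two points in $Q$, then so does one of its components.
\item A totally disconnected compact set does not separate a connected surface.
\end{enumerate}
\end{fact}

\begin{fact}[Mazurkiewicz \cite{maz}]\label{mazfacts}\
\begin{enumerate}
\item If $\varphi$ is an essential map of a compact metric space onto $[0,1]^2$, then every subcontinuum of $[0,1]^2$ is the image of a continuum under $\varphi$. This applies to every continuous map of a square into $[0,1]^2$ which takes each side into the corresponding side.
\item Every continuum of dimension at least two contains an indecomposable continuum.
\end{enumerate}
\end{fact}

Let $f$ be a homeomorphism of a nondegenerate continuum $(X,d)$. It is \emph{expansive} with constant $c>0$ if $d(f^nx,f^ny)\le c$ for all $n\in\Z$ implies $x=y$. It is \emph{continuum-wise expansive} with constant $c$ if every continuum $A\subseteq X$ with $\diam f^nA\le c$ for all $n\in\Z$ is a point. The first property implies the second. Whenever $f$ appears below, it is continuum-wise expansive with constant $c$.

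A continuum $A\subseteq X$ is \emph{stable} if $\diam f^nA\to0$ as $n\to\infty$, and \emph{unstable} if $\diam f^{-n}A\to0$. Subcontinua of unstable continua are unstable, and so is the union of two unstable continua which meet. For a continuum $K\subseteq X$ and $x\in K$, the \emph{unstable leaf} $V^u(x;K)$ is the union of the unstable subcontinua of $K$ which contain $x$. Following Kato (see \cite{kato96, katoIE}), we call $K$ \emph{$u$-chaotic} if
\begin{itemize}
\item $V^u(x;K)$ is dense in $K$ for every $x\in K$, and
\item there is $\tau>0$ such that every neighborhood of every $x\in K$ contains a point $y\in K$ with $\liminf_{n\to\infty}d(f^{-n}x,f^{-n}y)\ge\tau$.
\end{itemize}
Stable leaves and $s$-chaotic continua are defined by replacing $f$ with $f^{-1}$. A continuum is \emph{chaotic} if it is $u$-chaotic or $s$-chaotic. Each statement about unstable continua has a counterpart for stable continua, which we use without comment.

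The next lemma is due to Kato \cite{kato93} and goes back to Ma\~n\'e \cite{mane}. We include the short proof in order to fix the constant $\delta$, which keeps its meaning throughout the paper.

\begin{lem}\label{basic}
There is $0<\delta<c$ such that the following hold for all continua $A\subseteq X$.
\begin{enumerate}
\item If $\diam f^aA\le\delta$ and $\diam f^bA\le\delta$, then $\diam f^nA\le c$ for $a\le n\le b$.
\item If $\diam f^{-n}A\le c$ for all $n\ge0$, then $A$ is unstable.
\item If $A$ is nondegenerate, then $\diam f^nA>\delta$ for all large $n$, or $\diam f^{-n}A>\delta$ for all large $n$. In particular, $A$ is not both stable and unstable.
\end{enumerate}
Moreover, the unstable continua of diameter at most $\delta$ form a closed family.
\end{lem}

\begin{proof}
Suppose that (1) fails for $\delta=1/k$, as witnessed by $A_k,a_k,b_k$. Passing to a subcontinuum of $A_k$, we may assume that the maximum of $\diam f^nA_k$ over $a_k\le n\le b_k$ equals $c$. Let it be attained at $n_k$. By uniform continuity, $n_k-a_k\to\infty$ and $b_k-n_k\to\infty$. Hence a limit point of the sequence $f^{n_k}A_k$ has diameter $c$, and all its iterates have diameter at most $c$. This is impossible, so (1) holds for some $\delta$.

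If $A$ is as in (2), then all iterates of any limit point of the sequence $f^{-n}A$ have diameter at most $c$. So every such limit point is degenerate, and $A$ is unstable. If both alternatives in (3) fail, then (1) gives $\diam f^nA\le c$ for all $n$, and $A$ is a point. Finally, by (1) and (2), a continuum $A$ of diameter at most $\delta$ is unstable if and only if $\diam f^{-n}A\le c$ for all $n\ge0$. This is a closed condition.
\end{proof}

A \emph{core} of $f$ is a set which is minimal among the closed sets $Y\subseteq X$ that satisfy $f(Y)=Y$ and contain a nondegenerate continuum. Minimal sets of this kind also appear in Kato's work. Each set $Y$ as above contains a continuum of diameter at least $c$, and this property passes to intersections of chains. So cores exist by Zorn's lemma. A core is \emph{mixed} if it contains both a nondegenerate stable continuum and a nondegenerate unstable continuum. Otherwise it is \emph{one-sided}.

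\begin{lem}\label{core}
Let $Y$ be a core and $A\subseteq Y$ a continuum with $\diam f^nA>\delta$ for all large $n$. Then each nonempty open subset of $Y$ meets $f^nA$ for infinitely many $n>0$. If $Y$ is mixed, then every point of $Y$ lies in a stable continuum and in an unstable continuum, both contained in $Y$ and of diameter $\delta$.
\end{lem}

\begin{proof}
Let $\omega(A)$ be the set of limits of sequences $x_k\in f^{n_k}A$ with $n_k\to\infty$. It is a nonempty closed invariant subset of $Y$. If $x_k\to y$ is such a sequence, then for large $k$ the point $x_k$ lies in a subcontinuum of $f^{n_k}A$ of diameter $\delta$. A limit point of these subcontinua is a continuum of diameter $\delta$ in $\omega(A)$ which contains $y$. By Lemma~\ref{basic} it is unstable if $A$ is. Minimality now gives $\omega(A)=Y$, which is the first assertion. For the second, take $A$ to be nondegenerate and unstable, and then repeat the argument for $f^{-1}$.
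\end{proof}

\section{Grids}
This section contains no dynamics. We show that a grid contains an indecomposable continuum, and then give a criterion for the existence of a grid.

Let $Q$ be a square. A \emph{horizontal crossing} of $Q$ is a continuum in $Q$ which meets the left and right sides and misses the bottom and the top. \emph{Vertical crossings} are defined symmetrically. For a horizontal crossing $H$, let $H^-$ and $H^+$ be the components of $Q\setminus H$ which contain the bottom and the top, respectively. They are open in $Q$, and they are distinct by Fact~\ref{planefacts}(1). For a vertical crossing $V$, the sets $V^-$ and $V^+$ are the components which contain the left and the right side. A \emph{crossing arc} is a crossing which is an arc and has only its end points on the boundary of $Q$.

We say that a set $Z$ \emph{contains a grid in $Q$} if $Z$ contains uncountably many pairwise disjoint horizontal crossings of $Q$ and uncountably many pairwise disjoint vertical crossings of $Q$.

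\begin{lem}\label{order}
Let $H$ and $K$ be disjoint horizontal crossings of $Q$. Write $H<K$ if $K\subseteq H^+$.
\begin{enumerate}
\item Every connected open neighborhood of $K$ in $Q$ contains a horizontal crossing arc.
\item Exactly one of $H<K$ and $K<H$ holds. If $H<K$, then $Q\setminus H^+\subseteq K^-$.
\item Every family of pairwise disjoint horizontal crossings is linearly ordered by $<$, and is order isomorphic to a subset of $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
A connected open subset of $[0,1]^2$ remains connected when the boundary of the square is removed from it. So a polygonal arc gives (1).

By (1), the component of $Q\setminus H$ which contains $K$ also contains a crossing arc. This arc divides $Q$ into two disks, one of which misses $H$. Hence $K\subseteq H^+$ or $K\subseteq H^-$. The set $Q\setminus H^+$ is a continuum, being the union of $H$ and the other components of $Q\setminus H$. It contains the bottom. If $K\subseteq H^+$, it misses $K$ and so lies in $K^-$. In particular $H\subseteq K^-$. Symmetrically, $K\subseteq H^-$ implies $H\subseteq K^+$. This proves (2).

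If $H<K$, then the open set $K^-$ contains the closed set $Q\setminus H^+$, and the inclusion is proper because $Q$ is connected. Thus $K^-$ contains $H^-$ and also the nonempty open set $K^-\cap H^+$. So $H<K$ if and only if $H^-$ has smaller area than $K^-$. This gives (3).
\end{proof}

By (1), any member of a finite family of disjoint crossings can be replaced by a crossing arc without changing the order. Two horizontal crossing arcs $\alpha<\beta$ are the bottom and the top of a smaller square, which we call the \emph{square between $\alpha$ and $\beta$}. Every crossing $H$ with $\alpha<H<\beta$ is a horizontal crossing of it. Every continuum in $Q$ which meets $\alpha^-$ and $\beta^+$ and misses the left and right sides contains a vertical crossing of it.

We now turn independence into zigzags. The model is Knaster's bucket handle. It is the limit of nested chains, each running forward and back through its predecessor, which is the pattern used in \cite[Lemma 5.1]{dk}. The two families of a grid let us choose the horizontal and the vertical stretches of these chains independently. The lifting step is Mazurkiewicz's.

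\begin{prop}\label{zigzag}
Let $Z$ be a closed subset of a square $Q$. If $Z$ contains a grid in $Q$, then $Z$ contains an indecomposable continuum.
\end{prop}

\begin{proof}
An uncountable subset of $\R$ contains a subset which is ordered like the rationals. So by Lemma~\ref{order} there are pairwise disjoint horizontal crossings $H_r\subseteq Z$, indexed by the rationals $r\in(0,1)$, such that $H_r<H_{r'}$ for $r<r'$. Then $\overline{H_r^-}\subseteq H_{r'}^-$ for $r<r'$. As in the proof of Urysohn's lemma, the formula
\[ s(z)=\inf\bigl(\{r: z\in H_r^-\}\cup\{1\}\bigr) \]
defines a continuous function $s:Q\to[0,1]$. It equals $0$ on the bottom and $1$ on the top. A component of $Q\setminus Z$ is either contained in $H_r^-$ or disjoint from it, so $s$ is constant on each such component. In the same way the vertical crossings give a continuous function $t:Q\to[0,1]$ which is $0$ on the left side, $1$ on the right side, and constant on each component of $Q\setminus Z$. Put $\varphi=(t,s)$. The set $D$ of values taken by $s$ or $t$ on $Q\setminus Z$ is countable.

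Let $C$ be the middle-thirds Cantor set. The bucket handle is the union of the upper semicircles with center $(1/2,0)$ and end points in $C\times\{0\}$ and, for each $n\ge1$, of the lower semicircles with center $(5/(2\cdot3^n),0)$ and end points in $(C\cap[2/3^n,3/3^n])\times\{0\}$. It is an indecomposable continuum \cite[\S48]{kur}. Replace each semicircle by the semicircle with the same center and radius in the maximum norm. This does not change the homeomorphism type, and the new continuum is a union of vertical and horizontal segments. The first coordinates of the vertical segments lie in $C$. The second coordinates of the horizontal segments lie in a countable union of translates and reflections of $C$. Both sets have Lebesgue measure zero.

Shrink this continuum and translate it into $(0,1)^2$. Since $D$ is countable, almost every such translation yields a continuum $K$ in which each point has at least one coordinate outside $D$. For this $K$ we have $\varphi^{-1}(K)\subseteq Z$.

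By Fact~\ref{mazfacts}(1) and Zorn's lemma, there is a continuum $K'\subseteq Q$ which is minimal with respect to $\varphi(K')=K$. It lies in $Z$. If two proper subcontinua covered $K'$, their images would be two proper subcontinua covering $K$. Hence $K'$ is indecomposable.
\end{proof}

Let $Z$ be a subset of the plane. Call a nondegenerate continuum $H\subseteq Z$ \emph{hairy in $Z$} if the following holds. For every nondegenerate subcontinuum $H'$ of $H$ and every open set $W$ meeting $H'$, the set $Z\cap W$ contains uncountably many pairwise disjoint continua which meet $H'$ and are not contained in $H'$. Nondegenerate subcontinua of hairy continua are hairy. The next argument is related to Moore's theorem on triods \cite{moore}: in the plane, a hair on a typical member of an uncountable family must cross the neighboring members.

\begin{prop}\label{hairy}
Let $E$ be an open disk in the plane and $Z\subseteq E$. If there are uncountably many pairwise disjoint continua which are hairy in $Z$, then $Z$ contains a grid in some square $Q\subseteq E$.
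\end{prop}

\begin{proof}
Each of the given continua has a subcontinuum which lies in a closed round annulus in $E$, with rational center and radii, and joins its two boundary circles. The same annulus serves for uncountably many of them. Fix one of the resulting subcontinua, say $H_0$. For some $r>0$, uncountably many of the others are at distance greater than $r$ from $H_0$. Within distance $r/2$ of $H_0$ there is a polygonal arc across the annulus. Removing a thin strip around this arc leaves a square $Q_0$ whose left and right sides lie on the two circles. We obtain an uncountable family $\mathcal H$ of pairwise disjoint hairy horizontal crossings of $Q_0$.

We claim that all but countably many $H\in\mathcal H$ have the following two properties.
\begin{itemize}
\item[(a)] $Q_0\setminus H=H^-\cup H^+$.
\item[(b)] Every neighborhood of $H$ in the Hausdorff metric contains uncountably many members of $\mathcal H$ above $H$ and uncountably many below $H$.
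\end{itemize}
Indeed, the sets $Q_0\setminus(H\cup H^-\cup H^+)$ are open in $Q_0$, and they are pairwise disjoint by Lemma~\ref{order}(2). So only countably many are nonempty, which gives (a). In any subset of $\R$, only countably many points have at most countably many points of the subset on one side. By Lemma~\ref{order}(3) we may apply this to the intersection of $\mathcal H$ with each member of a countable base for the space of continua. This gives (b).

Fix $H\in\mathcal H$ with these properties. As $H$ is hairy, the interior of $Q_0$ contains an uncountable family $\mathcal V$ of pairwise disjoint subcontinua of $Z$ which meet both $H$ and $Q_0\setminus H$. By (a) and symmetry we may assume that they all meet $H^+$. The connected open set $H^+$ is a countable union of continua which contain the top. So we may also assume that all members of $\mathcal V$ meet one such continuum $\Gamma$.

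By (b), uncountably many members of $\mathcal H$ lie above $H$ and miss $\Gamma$. Among them choose $K_1<K_2<K_3<K_4$ such that uncountably many lie between $K_2$ and $K_3$. Replace $K_1$ and $K_4$ by crossing arcs $\alpha$ and $\beta$ with
\[ H<\alpha<K_2<K_3<\beta \quad\text{and}\quad \beta\cap\Gamma=\emptyset. \]
Let $Q$ be the square between $\alpha$ and $\beta$. The members of $\mathcal H$ between $K_2$ and $K_3$ are horizontal crossings of $Q$. Since $H\subseteq\alpha^-$ and $\Gamma\subseteq\beta^+$, each member of $\mathcal V$ contains a vertical crossing of $Q$.
\end{proof}

\section{One-sided Case}
This case needs no hypothesis on $X$. The argument is in essence the one Kato uses for positively continuum-wise expansive homeomorphisms and chaotic continua \cite{kato93, kato96}. We give it in full.

\begin{prop}\label{onesided}
Every one-sided core contains an indecomposable chaotic continuum whose composants are its unstable leaves or its stable leaves.
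\end{prop}

\begin{proof}
Replacing $f$ by $f^{-1}$ if necessary, assume that the core $Y$ contains no nondegenerate stable continuum. By Lemma~\ref{basic}(2) applied to $f^{-1}$, and by compactness, for each $r>0$ there is an integer $m(r)\geq 1$ such that
\begin{equation}\label{grow}
\max_{0\le n\le m(r)}\diam f^nB>c\quad\text{for every continuum $B\subseteq Y$ with $\diam B\ge r$.}
\end{equation}
Choose $0<\eta\le\delta$ so that $\diam A\le\eta$ implies $\diam f^{-j}A<c$ for $0\le j\le m(c)$.

We first show that every continuum $A\subseteq Y$ with $\diam A\le\eta$ is unstable. If not, then $\diam f^{-k}A>c$ for some $k\geq 0$. Choose a subcontinuum $A'$ with $\max_{0\le j\le k}\diam f^{-j}A'=c$, and let the maximum be attained at $j$. Then $j>m(c)$, so $B=f^{-j}A'$ contradicts \eqref{grow}.

It follows that a continuum $K\subseteq Y$ fails to be unstable exactly when
\begin{equation}\label{large}
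\diam f^{-n}K\ge\eta\quad\text{for all } n\ge0.
\end{equation}
This is a closed condition. By Lemma~\ref{basic}(3), it is satisfied by every limit point of the sequence $f^nA$, where $A\subseteq Y$ is nondegenerate and $\diam A\le\eta$. By Zorn's lemma there is a minimal continuum $K\subseteq Y$ satisfying \eqref{large}. Its proper subcontinua are unstable and $K$ is not. Hence $K$ is indecomposable, and its composants are the leaves $V^u(x;K)$. In particular these leaves are dense in $K$.

It remains to find $\tau$. Let $m=m(\eta/4)$. Suppose that $C\subseteq Y$ is a continuum with $\diam C\ge\eta$ and that $p\in X$. Some point of $C$ is at distance at least $\eta/2$ from $p$. So $C$ has a subcontinuum $B$ of diameter $\eta/4$ whose distance from $p$ is at least $\eta/4$. By \eqref{grow} and Lemma~\ref{basic}(1), $\diam f^mB>\delta\ge\eta$. Thus the choice can be repeated with $f^mB$ in place of $C$.

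Fix $x\in K$ and $k\ge1$. Start with $C=f^{-km}K$ and use successively the points $p=f^{-km}x$, $f^{-(k-1)m}x,\dots,x$. We obtain $y_k\in K$ with $d(f^{-jm}x,f^{-jm}y_k)\ge\eta/4$ for $0\le j\le k$. A limit point $y$ of the sequence $y_k$ satisfies this inequality for all $j\ge0$. By uniform continuity there is $\tau>0$, independent of $x$, such that $d(f^{-n}x,f^{-n}y)\ge\tau$ for all $n\ge0$. Every point $y'$ of the dense set $V^u(y;K)$ then satisfies $\liminf d(f^{-n}x,f^{-n}y')\ge\tau$.
\end{proof}

\section{Planar Case}
We now study a mixed core $Y$. Let $N\subseteq Y$ be compact with $\diam N\le\delta$, and let $\Omega\subseteq N$ be nonempty and open in $Y$. For $x\in N$, the \emph{unstable plaque} $P^u(x)$ is the union of the unstable continua in $N$ which contain $x$. The \emph{stable plaque} $P^s(x)$ is defined in the same way. Local decompositions of this type were studied by Artigue \cite{artigue}.

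\begin{lem}\label{plaques}
The following statements hold, and so do those obtained by exchanging the words stable and unstable.
\begin{enumerate}
\item The unstable plaques are unstable continua and form a partition of $N$. The set $\{(x,y)\in N\times N: y\in P^u(x)\}$ is closed.
\item If $x\in\Omega$, then $P^u(x)$ is nondegenerate.
\item Every nondegenerate stable continuum in $N$ meets uncountably many unstable plaques.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of $P^u(x)$ is a limit of finite unions of unstable continua in $N$ which contain $x$. These unions are unstable continua of diameter at most $\delta$, and such continua form a closed family by Lemma~\ref{basic}. So $P^u(x)$ is the largest unstable continuum in $N$ which contains $x$. Therefore two plaques which meet coincide. The closedness of the same family gives the last assertion of (1).

Statement (2) follows from Lemma~\ref{core} and Fact~\ref{contfacts}(1). By Lemma~\ref{basic}(3), a nondegenerate stable continuum is not contained in one unstable plaque. Hence (3) follows from Fact~\ref{contfacts}(2).
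\end{proof}

\begin{lem}\label{mixedgrid}
Suppose that $\Omega$ is embedded in an open disk $E$ in the plane. Then $\Omega$ contains a grid in some square $Q\subseteq E$.
\end{lem}

\begin{proof}
The set $\Omega$ contains a nondegenerate stable continuum, so it meets uncountably many unstable plaques. By Lemma~\ref{plaques}(2), each of these plaques has a nondegenerate subcontinuum in $\Omega$. By Proposition~\ref{hairy} it suffices to show that every nondegenerate unstable continuum in $\Omega$ is hairy in $\Omega$.

Let $H'\subseteq\Omega$ be a nondegenerate unstable continuum and let $W$ be an open set which meets it. Then $H'\cap W$ contains a nondegenerate continuum, and so it meets uncountably many stable plaques. In each of these plaques choose a nondegenerate subcontinuum which meets $H'$ and lies in $W\cap\Omega$. The chosen continua are pairwise disjoint. They are stable, so none of them is contained in $H'$.
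\end{proof}

\begin{thm}\label{thm:planar}
Let $X$ be a nondegenerate $\sigma$-planar continuum which admits a continuum-wise expansive homeomorphism. Then $X$ contains an indecomposable continuum.
\end{thm}

\begin{proof}
Let $Y$ be a core. By Proposition~\ref{onesided} we may assume that $Y$ is mixed. By the Baire category theorem, some nonempty open subset $\Omega_0$ of $Y$ embeds in the plane, and we identify it with its image. As $\Omega_0$ is locally compact, there is an open disk $E$ meeting $\Omega_0$ such that $N=\Omega_0\cap\overline E$ is compact and has diameter at most $\delta$ in $X$. Apply Lemma~\ref{mixedgrid} to $\Omega=\Omega_0\cap E$. We obtain a square $Q\subseteq E$ in which the compact set $N\cap Q$ contains a grid. Proposition~\ref{zigzag} completes the proof.
\end{proof}

For subsets of a surface we show that a mixed core can only be the whole surface. As in \cite{katopeano}, the boundary of a complementary domain is the source of the contradiction. Here we push a piece of that boundary through a grid and obtain a graph which does not fit in the surface.

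\begin{lem}\label{minor}
Let $Y$ be a closed subset of a closed surface $M$, and let $D$ be a component of $M\setminus Y$. Let $R_1,R_2\subseteq Y$ be disjoint continua, and let $L_1,\dots,L_m$ be connected subsets of $Y\setminus(R_1\cup R_2)$ with pairwise disjoint closures. Suppose that each $L_j$ meets $\partial D$ and that each $\overline{L_j}$ meets both $R_1$ and $R_2$. Then the complete bipartite graph $K_{3,m}$ embeds in $M$.
\end{lem}

\begin{proof}
Triangulate $M$. All graphs in this proof are finite, connected and polygonal. We make four choices, in the order given.

First, choose pairwise disjoint closed disks $E_{0j}$ around points of $L_j\cap\partial D$, so that $E_{0j}$ misses $R_1\cup R_2$ and misses $\overline{L_k}$ for $k\ne j$. Choose a graph $G_0\subseteq D$ which meets the interior of each $E_{0j}$.

Second, for $i=1,2$ choose closed disks $E_{ij}$ around points of $R_i\cap\overline{L_j}$. Take them so small that all $3m$ disks are pairwise disjoint and $E_{ij}$ misses $G_0$, $R_{3-i}$ and $\overline{L_k}$ for $k\ne j$.

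Third, take pairwise disjoint open sets $W_j\supseteq\overline{L_j}$ such that $W_j$ misses $G_0$ and all disks $E_{ik}$ with $k\ne j$. In the component of $W_j\setminus(R_1\cup R_2)$ which contains $L_j$, choose a graph $T_j$ which meets the interiors of $E_{0j}$, $E_{1j}$ and $E_{2j}$.

Fourth, in disjoint small connected neighborhoods of $R_1$ and $R_2$ choose graphs $G_1$ and $G_2$ such that $G_i$ meets the interior of each $E_{ij}$. We may require that $G_i$ miss $G_0$, all the $T_j$, and all disks $E_{i'j}$ with $i'\ne i$.

The graphs $G_0,G_1,G_2,T_1,\dots,T_m$ are pairwise disjoint, and $E_{ij}$ meets exactly two of them, namely $G_i$ and $T_j$. Join these two by an arc in $E_{ij}$ which meets them only at its ends. The resulting graph in $M$ has $K_{3,m}$ as a minor.
\end{proof}

\begin{prop}\label{nomixed}
If a mixed core $Y$ is embedded in a closed connected surface $M$, then $Y=M$.
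\end{prop}

\begin{proof}
Suppose not, and let $D$ be a component of $M\setminus Y$. If $\partial D$ were totally disconnected, Fact~\ref{planefacts}(3) would give $D=M\setminus\partial D$. Then $Y=\partial D$ would be totally disconnected, which it is not. So $\partial D$ contains a nondegenerate continuum $J$. By Lemma~\ref{basic}(3), after replacing $f$ by $f^{-1}$ if necessary, $\diam f^nJ>\delta$ for all large $n$.

By Euler's formula there is $m$ such that $K_{3,m}$ does not embed in $M$. Put $l=m+4$. Lemma~\ref{mixedgrid}, applied in a small coordinate disk, gives a square $Q\subseteq M$ such that $\diam(Y\cap Q)\le\delta$ and $Y$ contains a grid in $Q$. From the grid choose horizontal and vertical crossings
\[ H_{-l-1}<\dots<H_{l+1},\qquad V_{-l-1}<\dots<V_{l+1}, \]
and for $1\le k\le l+1$ put
\[ W_k=H_{-k}^+\cap H_k^-\cap V_{-k}^+\cap V_k^-. \]
These sets miss the boundary of $Q$, so they are open in $M$. They increase with $k$, and $\overline{W_l}\subseteq W_{l+1}$. Also, $W_1$ contains the nonempty subset $H_0\cap V_0$ of $Y$.

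By Lemma~\ref{core} there is $n$ such that $f^nJ$ meets $W_1$ and has diameter greater than $\delta$. So $f^nJ$ is not contained in $Q$, and it has a subcontinuum $J'\subseteq\overline{W_l}$ which meets both $W_1$ and $\partial W_l$. The set $\partial W_l$ lies in $H_{-l}\cup H_l\cup V_{-l}\cup V_l$. By symmetry we may assume that $J'$ meets $H_l$. Choose crossing arcs with $H_1<\alpha<H_3$ and $H_{m+2}<\beta<H_l$, and let $Q'$ be the square between them. Then $H_3,\dots,H_{m+2}$ are horizontal crossings of $Q'$, and $J'$ contains a vertical crossing $J''$ of $Q'$.

As $J''\subseteq W_{l+1}$, the set $V_{-l-1}\cap Q'$ separates $J''$ from the left side in $Q'$. By Fact~\ref{planefacts}(2), one of its components $R_1$ does so as well. Each of $\alpha$ and $\beta$ joins $J''$ to the left side, so $R_1$ meets both. Thus $R_1$ is a vertical crossing of $Q'$ with $R_1<J''$. In the same way we find a vertical crossing $R_2\subseteq V_{l+1}$ of $Q'$ with $J''<R_2$.

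For $1\le j\le m$, the crossing $H_{j+2}$ meets $R_1$ and $R_2$. By Fact~\ref{contfacts}(3) it contains a connected set $L_j$ which misses $R_1\cup R_2$, whose closure meets both $R_1$ and $R_2$, and for which $\overline{L_j}\subseteq L_j\cup R_1\cup R_2$. With $R_1^+$ and $R_2^-$ taken in $Q'$, the set
\[ (Q'\setminus R_1^+)\cup\overline{L_j}\cup(Q'\setminus R_2^-) \]
is a continuum joining the left and right sides of $Q'$. Hence it meets $J''$. Since $J''\subseteq R_1^+\cap R_2^-$, we conclude that $L_j$ meets $J''$.

All of these sets $R_i$ and $L_j$ lie in $Y$, so we may apply the homeomorphism $f^{-n}$ of $Y$ to them. Each $f^{-n}L_j$ meets $J\subseteq\partial D$. Therefore the sets $f^{-n}R_i$ and $f^{-n}L_j$ satisfy the hypotheses of Lemma~\ref{minor}. This contradicts the choice of $m$.
\end{proof}

\begin{thm}\label{thm:surface}
Let $X$ be a nondegenerate proper subcontinuum of a closed connected surface, for instance a plane continuum. Then every continuum-wise expansive homeomorphism of $X$ has an indecomposable chaotic continuum. Its composants are its unstable leaves or its stable leaves.
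\end{thm}

\begin{proof}
Every core is one-sided by Proposition~\ref{nomixed}, so Proposition~\ref{onesided} applies.
\end{proof}

\section{Expansive Case}
In this section $f$ is expansive with constant $c$. If stable and unstable plaques can be prescribed independently along two continua, then the dimension is at least two. If they cannot, there is enough room to make uncountably many combs disjoint. The first half of this alternative uses the familiar product map of hyperbolic dynamics. For the second half we use the Kuratowski--Ulam theorem \cite[8.41]{kechris}: a Borel subset of a product of two Polish spaces is meager if and only if its sections are meager over a comeager subset of either factor.

\begin{prop}\label{ods}
Let $Y$ be a one-dimensional mixed core of an expansive homeomorphism. Then every nonempty open subset of $Y$ contains uncountably many pairwise disjoint $\infty$-ods.
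\end{prop}

\begin{proof}
Choose $N$ and $\Omega$ as in Section~5, inside the given open set. By Lemma~\ref{basic}(1), two points which share a stable plaque and an unstable plaque remain within distance $c$ at all times. So a stable plaque and an unstable plaque have at most one common point. By Lemma~\ref{plaques}(1), the set
\[ R=\{(x,y)\in N\times N: P^u(x)\cap P^s(y)\ne\emptyset\} \]
is closed.

Let $S,U\subseteq N$ be nondegenerate continua, with $S$ stable and $U$ unstable. Suppose that $S\times U\subseteq R$, and send $(x,y)\in S\times U$ to the point of $P^u(x)\cap P^s(y)$. This map has a closed graph, so it is continuous. It is injective, because $S$ meets each unstable plaque at most once and $U$ meets each stable plaque at most once. By Fact~\ref{contfacts}(5) this contradicts $\dim Y=1$. Applying the same argument to subcontinua of $S$ and $U$, we find that
\begin{equation}\label{nwd}
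R\cap(S\times U)\ \text{ is nowhere dense in } S\times U.
\end{equation}

Now fix a nondegenerate stable continuum $S\subseteq\Omega$. For $x\in S$ the plaque $P^u(x)$ is nondegenerate, so \eqref{nwd} holds with $U=P^u(x)$. Call $y\in N$ \emph{thin} if $\{x'\in S:(x',y)\in R\}$ is nowhere dense in $S$. By \eqref{nwd} and the Kuratowski--Ulam theorem, the thin points are comeager in $P^u(x)$ for each $x\in S$.

Let $F$ be the set of pairs $(x',x)\in S\times S$ for which $\{y\in P^u(x):(x',y)\in R\}$ has nonempty interior in $P^u(x)$. Then $F$ is the union, over the members $O$ of a countable base of $N$, of the sets
\[ \{(x',x):P^u(x)\cap O\ne\emptyset\}\setminus\{(x',x):(x',y)\notin R\text{ for some }y\in P^u(x)\cap O\}. \]
Each of these is a difference of $\sigma$-compact sets, so $F$ is Borel. For each $x$, the set $\{x':(x',x)\in F\}$ is meager by \eqref{nwd}. Hence $F$ is meager. So there is a comeager set $S_0\subseteq S$ such that $\{x:(x',x)\in F\}$ is meager for every $x'\in S_0$.

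By recursion on countable ordinals $\xi$, we choose $x_\xi\in S_0$ and distinct thin points $y_{\xi,1},y_{\xi,2},\ldots\in P^u(x_\xi)\cap\Omega$ such that
\begin{equation}\label{apart}
(x_\xi,y_{\zeta,i})\notin R\quad\text{for all $i$, whenever }\xi\ne\zeta.
\end{equation}
Suppose that this has been done for all $\zeta<\xi$. Only countably many points have been chosen. Hence comeager many $x\in S$ satisfy $x\in S_0$, $(x,y_{\zeta,i})\notin R$ and $(x_\zeta,x)\notin F$ for all $\zeta<\xi$ and all $i$. Let $x_\xi$ be such a point. Then comeager many $y\in P^u(x_\xi)$ are thin and satisfy $(x_\zeta,y)\notin R$ for all $\zeta<\xi$. Infinitely many of them lie in the nonempty relatively open set $P^u(x_\xi)\cap\Omega$, and we choose the points $y_{\xi,i}$ among these.

For each $\xi$ and $i$ choose a nondegenerate continuum $V_{\xi,i}\subseteq P^s(y_{\xi,i})$ which contains $y_{\xi,i}$ and has diameter less than $1/i$. Put
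\[ T_\xi=P^u(x_\xi)\cup\bigcup_{i}V_{\xi,i}. \]
For fixed $\xi$, the continua $V_{\xi,i}$ are pairwise disjoint, and each meets $P^u(x_\xi)$ only at $y_{\xi,i}$. Since their diameters tend to $0$, the set $T_\xi$ is a continuum, and each $V_{\xi,i}\setminus\{y_{\xi,i}\}$ is open and closed in $T_\xi\setminus P^u(x_\xi)$. So $T_\xi$ is an $\infty$-od.

Finally, let $\xi\ne\zeta$. By \eqref{apart}, the plaque $P^u(x_\xi)$ misses each $P^s(y_{\zeta,i})$. Hence it differs from $P^u(x_\zeta)$, which meets them all. Likewise $P^s(y_{\zeta,i})$ differs from each $P^s(y_{\xi,j})$, because the latter meets $P^u(x_\xi)$. By \eqref{apart} again, $P^u(x_\zeta)$ misses each $P^s(y_{\xi,j})$. Therefore $T_\xi\cap T_\zeta=\emptyset$.
\end{proof}

\begin{thm}\label{thm:expansive}
Let $X$ be a nondegenerate continuum which admits an expansive homeomorphism. Suppose that $X$ is a countable union of closed sets, none of which contains uncountably many pairwise disjoint $\infty$-ods. Then $X$ contains an indecomposable continuum. If $\dim X=1$, it can be chosen to be chaotic.
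\end{thm}

\begin{proof}
By Fact~\ref{mazfacts}(2) we may assume that $\dim X=1$. Let $Y$ be a core. By the Baire category theorem, one of the given closed sets contains a nonempty open subset of $Y$. So $Y$ is one-sided by Proposition~\ref{ods}, and Proposition~\ref{onesided} applies.
\end{proof}

\section{Final Remarks and Problems}
Kato's first question remains open for general one-dimensional continua, but the results above restrict a counterexample considerably. Suppose that $f$ is a continuum-wise expansive homeomorphism of a nondegenerate continuum which contains no indecomposable continuum, and let $Y$ be any core. Then:
\begin{itemize}
\item every point of $Y$ lies in a stable and in an unstable continuum of diameter~$\delta$;
\item no nonempty open subset of $Y$ embeds in the plane;
\item if $f$ is expansive, every nonempty open subset of $Y$ contains uncountably many pairwise disjoint $\infty$-ods.
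\end{itemize}
In particular, a positive answer to the following would settle the question in general.

\begin{prob}
Does every mixed core contain an indecomposable continuum?
\end{prob}

The proof of Theorem~\ref{thm:planar} uses the plane twice. In Proposition~\ref{hairy} it forces the two families of continua to be independent, and in Proposition~\ref{zigzag} it turns independence into zigzags. We do not know whether the second use is necessary.

\begin{prob}
Let $\mathcal H$ and $\mathcal V$ be uncountable families of continua in a compact metric space, each family pairwise disjoint. Suppose that every member of $\mathcal H$ meets every member of $\mathcal V$. Must the space contain an indecomposable continuum?
\end{prob}

Finally, Theorem~\ref{thm:surface} produces an indecomposable chaotic continuum, but it does not show that every chaotic continuum is indecomposable. We leave that part of Kato's problem open, even in the plane.

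\end{document}
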